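\documentclass[11pt]{article}
\usepackage[margin=7em]{geometry}
\usepackage{amsfonts,amsmath,amsthm,amssymb,enumitem}

\makeatletter
\def\blfootnote{\gdef\@thefnmark{}\@footnotetext}
\makeatother

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}
\newtheorem{known}{Theorem}
\renewcommand{\theknown}{\Alph{known}}
\theoremstyle{definition}
\newtheorem{remark}{Remark}
\setlist[enumerate]{label=\textup{(\roman*)}}

\newcommand{\R}{\mathbb R}
\newcommand{\CC}{\mathbb C}
\newcommand{\ev}{\mathbf E}
\newcommand{\pr}{\mathbf P}
\newcommand{\one}{\mathbf 1}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\diag}{\operatorname{diag}}
\newcommand{\cS}{\mathcal S}
\newcommand{\cP}{\mathcal P}
\newcommand{\cQ}{\mathcal Q}
\newcommand{\err}{\mathfrak e}
\newcommand{\gl}{\lambda}
\newcommand{\gep}{\varepsilon}
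\newcommand{\av}[1]{\langle #1\rangle}
\newcommand{\var}[1]{\|#1\|_{\mathrm{var}}}
\newcommand{\hs}[1]{\|#1\|_{\mathrm{HS}}}
\renewcommand\Re{\operatorname{Re}}
\renewcommand\Im{\operatorname{Im}}
\renewcommand{\qedsymbol}{\ensuremath{\blacksquare}}

\begin{document}

\title{Triangular random matrices beyond the Gaussian case}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\blfootnote{MSC2020 Subject Classifications: 60B20, 60F05, 60F15}
\blfootnote{Keywords: Triangular random matrices, biorthogonal Laguerre ensemble, universality, Tracy--Widom law, loop equations, hard edge.}

\begin{abstract}
Cheliotis showed that the squared singular values of a triangular matrix with complex Gaussian entries and a suitable diagonal form the biorthogonal Laguerre ensemble with parameter $\theta\ge0$. We study the local statistics of this model without the Gaussian assumption. For independent real or complex entries with bounded moments, and for every $\theta\ge0$, we prove convergence to the Sine process at each fixed point of the bulk and to the Airy process at the soft edge. In particular, the largest singular value of a triangular Wigner matrix has Tracy--Widom fluctuations. At the hard edge, for $\theta>0$, the rescaled singular values converge almost surely, but the limit is not universal.
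\end{abstract}

\section{Introduction and statement of the results}

\subsection{The Gaussian triangular model}

Fix $\theta\ge0$ and $b>0$, and let $c_k:=\theta(k-1)+b$. Let $X^{\theta,b}(n)$ be the lower triangular $n\times n$ matrix with independent entries, standard complex Gaussian below the diagonal, whose $k$-th diagonal entry is the square root of a $\Gamma(c_k,1)$ variable. The main theorem of \cite{Che} states that the eigenvalues of $X^{\theta,b}(n)X^{\theta,b}(n)^*$ have density proportional to
\begin{equation}\label{MB}
\prod_{j=1}^n x_j^{b-1}e^{-x_j}\prod_{i<j}(x_i-x_j)(x_i^\theta-x_j^\theta),
\end{equation}
with $\log x$ in place of $x^\theta$ when $\theta=0$. This is the biorthogonal Laguerre ensemble of \cite{Bor}. (In \cite{Che} the diagonal entries also carry independent uniform phases. Multiplying each column by a phase removes them.)

Later work on the exact law and its local limits has stayed with Gaussian entries. Forrester and Wang \cite{FW}, building on \cite{AMW}, allowed arbitrary $c_k$ and found a contour integral for the correlation kernel. Forrester \cite{For} related the real and complex densities to spherical functions. The hard edge limit of \eqref{MB} was found by Borodin \cite{Bor}, and the sine and Airy limits by Zhang \cite{Zha}. For triangular matrices with general i.i.d.\ entries, the results known to us are on the global scale: after division by $n$, the empirical distribution of the eigenvalues converges to the law of Dykema and Haagerup \cite{DH}, and the largest eigenvalue converges to $e$ (see \cite{Che}).

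The general theory of matrices with a variance profile does not cover this model. The local law of \cite{AltEK} requires that the matrix $S$ of variances have a power $(SS^t)^L$ with all entries of order $1/n$, and this fails near the corners of the triangle. The universality theorem of \cite{AjEK} requires all the variances to be of order $1/n$, so that a Gaussian component can be added to every entry.

\subsection{General entries. The bulk and the soft edge}

Let $\beta\in\{1,2\}$, and let $\{X_{i,j}:i\ge j\ge1\}$ be independent random variables, real if $\beta=1$ and complex if $\beta=2$. We assume throughout that
\begin{enumerate}[label=(A\arabic*)]
\item for $i>j$ we have $\ev X_{i,j}=0$, $\ev|X_{i,j}|^2=1$, and, if $\beta=2$, $\ev X_{i,j}^2=0$;
\item $\sup_{i\ge j}\ev|X_{i,j}-\ev X_{i,j}|^r<\infty$ for every $r\ge1$;
\item $|\ev X_{k,k}|=\sqrt{\theta k+a_0}+O(k^{-1/2})$ for some constants $\theta,a_0\ge0$.
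\end{enumerate}
Call $X(n)$ the lower triangular $n\times n$ matrix with these entries, and $\gl_1^{(n)}\ge\dots\ge\gl_n^{(n)}$ the eigenvalues of $X(n)X(n)^*/n$. The assumptions hold for every $X^{\theta,b}(n)$ and for its real analogue. They also hold, with $\theta=0$, for a triangular matrix of independent signs.

For $w$ in the upper half plane $\CC_+$, let
$$\phi(w):=\log w+\int_0^1\frac{dt}{w-\theta t},\qquad \gl_+:=(1+\theta)^{1+1/\theta},$$
with $\gl_+:=e$ when $\theta=0$. For $x\in(0,\gl_+)$ the equation $\phi(w)=\log x$ has exactly one solution $w\in\CC_+$ (Lemma \ref{mapLemma}). The function $f_\theta(x):=\Im w/(\pi x)$ is the limiting density of the eigenvalues.

We write $\mathrm{Sine}_\beta$ and $\mathrm{Airy}_\beta$ for the bulk and edge limits of the GOE ($\beta=1$) and the GUE ($\beta=2$). The first is normalized to have intensity $1/\pi$. The largest point of the second has the Tracy--Widom law $\mathrm{TW}_\beta$. Our main result is the following.

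\begin{theorem}\label{mainThm}
Assume \textup{(A1)--(A3)}.
\begin{enumerate}
\item For every $\gl_0\in(0,\gl_+)$, the point process
$$\big\{\pi nf_\theta(\gl_0)(\gl_i^{(n)}-\gl_0):1\le i\le n\big\}$$
converges in distribution, in the vague topology, to $\mathrm{Sine}_\beta$.
\item For every $k\ge1$, the vector
$$\frac{(2+2\theta)^{1/3}}{\gl_+}\,n^{2/3}\big(\gl_i^{(n)}-\gl_+\big)_{1\le i\le k}$$
converges in distribution to the $k$ largest points of $\mathrm{Airy}_\beta$.
\end{enumerate}
\end{theorem}

\begin{corollary}
If the $X_{i,j}$, $i\ge j$, are i.i.d., satisfy \textup{(A1)}, and have all moments finite, then $2^{1/3}e^{-1}n^{2/3}(\gl_1^{(n)}-e)$ converges in distribution to $\mathrm{TW}_\beta$.
\end{corollary}

\begin{remark}
i) The entries need not have a density, no moment beyond the second is matched to a Gaussian one, and there is no averaging in $\gl_0$. The proof does not use \eqref{MB}. As far as we know, the theorem is new even for real Gaussian entries, apart from the cases that reduce to a Wishart matrix.

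ii) We use two substantial results from the literature, and state them where they are needed. One is the estimate of He, Knowles and Rosenthal \cite{HKR} for the error in the Dyson equation. The other is the criterion for convergence to $\mathrm{Sine}_\beta$ and $\mathrm{Airy}_\beta$ in the recent preprint of Bourgade and Huang \cite{BH}. It asks for approximate microscopic loop equations, which had appeared at the edge in \cite{HMY}.

iii) To derive these equations we prove a weak form of quantum unique ergodicity. The use of this property for matrices with vanishing variances goes back to \cite{BEYY}, and we obtain it from a product of two resolvents, as in \cite{CES}. The route from weak quantum unique ergodicity to the criterion of \cite{BH} is also taken in \cite{Poly}, for polynomials of Wigner matrices in the bulk. What is special to the triangle is that its Dyson equation is an ordinary differential equation with a conserved quantity. This replaces the lower bounds on the variances.
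\end{remark}

\subsection{The hard edge}

For a square matrix with i.i.d.\ entries the smallest singular values are universal too \cite{TV}. The next theorem shows that Theorem \ref{mainThm} has no such extension.

\begin{theorem}\label{hardThm}
Assume \textup{(A1)--(A3)} with $\theta>0$, and that $\pr(X_{k,k}=0)=0$ for all $k$.
\begin{enumerate}
\item With probability 1, for every $k\ge1$ the limit
$$\xi_k:=\lim_{n\to\infty}n^{1+1/\theta}\gl^{(n)}_{n+1-k}$$
exists in $(0,\infty)$, and $\sum_k\xi_k^{-1}<\infty$.
\item Suppose that the diagonal is that of $X^{\theta,b}(n)$ with $b>2$, and that $\ev|X_{i,j}|^4=m_4$ for all $i>j$. Then $\ev(\sum_k\xi_k^{-1})^2$ is finite, depends only on $\beta,\theta,b,m_4$, and is strictly increasing in $m_4$.
\end{enumerate}
\end{theorem}

For $X^{\theta,b}(n)$, part (i) turns the hard edge limit of \cite{Bor} into an almost sure limit. By part (ii), when $b>2$ complex entries with $m_4\ne2$ give a different process. We do not treat the hard edge for $\theta=0$.

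\medskip

\textbf{Orientation:} Section \ref{localSec} proves a local law and Section \ref{queSec} the estimate on eigenvectors. Theorem \ref{mainThm} is deduced from them in Section \ref{loopSec}. Section \ref{hardSec}, which can be read independently, proves Theorem \ref{hardThm}.

\section{The local law}\label{localSec}

\subsection{Notation}

Constants in $\lesssim$, $\asymp$ and $O(\cdot)$ do not depend on $n$, and $n$ is always large. We write $\xi\prec\xi'$, or $\xi=O_\prec(\xi')$, if for all $\gep,D>0$ we have $\pr(|\xi|>n^\gep\xi')\le n^{-D}$ for large $n$, uniformly in all parameters that are not fixed. For a matrix, $R=O(\psi)$ refers to the operator norm, while $R=O_\prec(\psi)$ means that $v^*Rv'\prec\psi$ for deterministic unit vectors $v,v'$. The functions of resolvents that we estimate are bounded, and Lipschitz in the spectral parameter, with constants polynomial in $n$. So their $\prec$ bounds pass to expectations and hold simultaneously for all values of that parameter.

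Multiplying the columns by constants of modulus one, we may assume that $\ev X_{k,k}\ge0$. Let $N:=2n$ and
$$H:=\frac1{\sqrt n}\begin{pmatrix}0&X(n)\\X(n)^*&0\end{pmatrix},\qquad A:=\ev H,\qquad W:=H-A,\qquad G(z):=(H-z)^{-1},$$
where $z=E+i\eta$. The eigenvalues $\sigma_1,\dots,\sigma_N$ of $H$ are the numbers $\pm(\gl_i^{(n)})^{1/2}$. Let $u_1,\dots,u_N$ be corresponding orthonormal eigenvectors. We put $\av R:=N^{-1}\tr R$, and recall the Ward identity $\|Gv\|^2=\Im(v^*Gv)/\eta$.

We index the coordinates by pairs $x=(k,1)$ and $x=(k,2)$, so that $H_{(i,1),(j,2)}=X_{i,j}/\sqrt n$. The two indices with a given $k$ form the $k$-th \emph{block}. A \emph{block matrix} is a direct sum $B$ of $2\times2$ matrices $B_1,\dots,B_n$ acting on the blocks. For such a matrix let
$$\var B:=\max_k\|B_k\|+\sum_{k<n}\|B_{k+1}-B_k\|.$$
This norm is submultiplicative. We call $B$ \emph{regular} if it is deterministic and $\var B\lesssim1$. By (A3), $A$ is regular, with
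$$A_k=\begin{pmatrix}0&d_k\\d_k&0\end{pmatrix},\qquad d_k^2=\frac{\theta k}n+O\Big(\frac1n\Big).$$
Let $\cP$ be the set of the $4n$ block matrices whose first $k$ blocks, for some $k$, equal one and the same matrix unit, the other blocks being zero. Summation by parts gives
\begin{equation}\label{Abel}
B=\sum_{P\in\cP}c_PP,\qquad\sum_P|c_P|\le4\var B .
\end{equation}
For any $N\times N$ matrix $R$, put $|R|_*:=\max_{P\in\cP}|\av{PR}|$. Then $|R|_*\le\av{|R|}\le\|R\|$, where $|R|=(R^*R)^{1/2}$.

Let $S_{xy}:=\ev|W_{xy}|^2$ if $x,y$ are in different blocks, and $S_{xy}:=0$ otherwise. Let $\cS[R]$ be the diagonal matrix with entries $\sum_yS_{xy}R_{yy}$. Its $k$-th block is
$$\diag\Big(\frac1n\sum_{j<k}R_{(j,2),(j,2)},\ \frac1n\sum_{i>k}R_{(i,1),(i,1)}\Big).$$
We have $\av{R\,\cS[R']}=\av{\cS[R]R'}$ and $\|\cS[R]\|\le\|R\|$. We will often use the bounds
\begin{equation}\label{norms}
\begin{gathered}
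|\av{BR}|+|BR|_*+|RB|_*\lesssim\var B|R|_*,\\
\|\cS[R]\|\lesssim|R|_*,\qquad\var{\cS[R]}\lesssim\frac1N\sum_x|R_{xx}|\le\av{|R|},
\end{gathered}
\end{equation}
which follow from \eqref{Abel} and the last display. Finally, let
$$\Pi(R)=\Pi_z(R):=I+(z-A+\cS[R])R.$$
Then $\Pi(G)=WG+\cS[G]G$, and $\Pi(R)=0$ is the Dyson equation.

\subsection{The Dyson equation and its stability}

The function $\Phi:=e^\phi$ extends analytically to $\CC\setminus[0,\theta]$. For $\theta>0$ it is, up to an affine change of variable, the map used in \cite{CR}. Put
$$E_+:=\sqrt{\gl_+},\qquad c_+:=2\sqrt{1+\theta}\,E_+^{-3/2},\qquad\gamma(z):=|z-E_+|^{1/2},\qquad\rho(z):=\Im\sqrt{z-E_+}.$$

\begin{lemma}\label{mapLemma}
The function $\phi$ maps $\CC_+$ conformally onto $\{-\pi/\theta<\Im\zeta<\pi\}\setminus[\log\gl_+,\infty)$. The function $w(z):=\phi^{-1}(2\log z)$ extends continuously to $\{\Re z>0,\Im z\ge0\}$. It satisfies $w(z)=z^2+O(1)$ at infinity and
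\begin{equation}\label{wEdge}
w(z)=1+\theta+E_+c_+\sqrt{z-E_+}+O(|z-E_+|)
\end{equation}
near $E_+$. On compact subsets of this quadrant, $w(z)$ stays away from $[0,\theta]$, $|\Phi'(w(z))|\asymp\gamma$, and $\Im w(z)+\eta\lesssim\rho$.
\end{lemma}

\begin{proof}
We have $\phi'(w)=(w-1-\theta)/(w(w-\theta))$, so $\phi$ is a Schwarz--Christoffel map. As $w$ runs through $(-\infty,0)$, $\phi(w)$ runs through $\R+i\pi$ from right to left. On $(0,\theta)$ it runs through $\R-i\pi/\theta$ from left to right. (If $\theta=0$, this piece is replaced by the image of a small half circle around $0$, which is a large arc through the lower half plane.) On $(\theta,\infty)$ it decreases from $+\infty$ to $\phi(1+\theta)=\log\gl_+$ and then increases back to $+\infty$. The argument principle gives the first claim, and the upper side of the slit corresponds to $[1+\theta,\infty)$.

Thus $w(E)\in\CC_+$ for $0<E<E_+$, and $w(E)\ge1+\theta$ for $E\ge E_+$. The only critical point is $1+\theta$, and $\phi''(1+\theta)=1/(1+\theta)$. So near $E_+$ the function $w$ is a power series in $\sqrt{z-E_+}$ with real coefficients, which begins as in \eqref{wEdge}. It is analytic at every other point of $(0,\infty)$. These facts and $\Phi(w)=w+O(1)$ at infinity give the remaining claims.
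\end{proof}

For $z\ne0$, $w\notin[0,\theta]$ and $t\in[0,1]$, let
$$p(t):=z\exp\Big(-\int_0^t\frac{dt'}{w-\theta t'}\Big),\qquad q(t):=\frac w{p(t)}.$$
These functions solve
\begin{equation}\label{ODE}
p'=-\frac p{pq-\theta t},\qquad q'=\frac q{pq-\theta t},\qquad p(0)=z,\qquad q(1)=\frac{\Phi(w)}z,
\end{equation}
and $pq=w$ is the conserved quantity mentioned in the introduction. Let $\Sigma(z,w)$ be the block matrix with blocks $\diag(p(k/n),q(k/n))$, and let $M(z,w):=(A-\Sigma(z,w))^{-1}$. Its blocks are
$$M_k=-\frac1{w-d_k^2}\begin{pmatrix}q(k/n)&d_k\\d_k&p(k/n)\end{pmatrix}.$$
Locally uniformly in $(z,w)$, both matrices are regular. Integrating \eqref{ODE} and replacing the integrals by Riemann sums, we get
\begin{align}
\Sigma(z,w)&=z+\cS[M(z,w)]+\frac{\Phi(w)-z^2}z\,J+O(1/n),\label{family}\\
\av{M(z,w)}&=\frac12\Big(\frac{wz}{\Phi(w)}-z+\frac{w-\Phi(w)}z\Big)+O(1/n),\label{familyTrace}
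\end{align}
where $J$ has all its blocks equal to $\diag(0,1)$. The error terms are analytic in $w$, so their derivatives in $w$ are $O(1/n)$ as well.

Write $M=M(z):=M(z,w(z))$ and $\Sigma=\Sigma(z):=\Sigma(z,w(z))$. Since $\Phi(w(z))=z^2$, we have $\Pi(M)=O(1/n)$. Since $M(z,w)^*=M(\bar z,\bar w)$, Lemma \ref{mapLemma} gives $\|\Im M\|\lesssim\rho$. It also gives $\|M(z)\|=O(1/|z|)$ at infinity. We fix $\tau\in(0,1/4)$, as small as we please, such that $\|M(z)\|\le1$ for $|z|\ge1/\tau$.

\begin{lemma}\label{stability}
Let $c>0$, $E\in[\tau,1/\tau]$ and $\eta_0>0$. Let $R$ be a matrix and $\delta\in[n^{-1},n^{-c}]$ a number, both depending continuously on $\eta\in[\eta_0,1/\tau]$, with $\delta$ nonincreasing. Suppose that on this interval, with $z=E+i\eta$,
$$\|R\|\le1/\eta,\qquad\big(1+\max_x|R_{xx}|\big)\,|\Pi(R)|_*\le\delta.$$
Then on the same interval $R=\tilde M(I-\Pi(R))$ for a block matrix $\tilde M$ with
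$$\|\tilde M-M\|+|R-M|_*\lesssim\frac\delta{\gamma+\sqrt\delta},\qquad\var{\tilde M}\lesssim1+\max_x|R_{xx}|.$$
\end{lemma}

\begin{proof}
Let $\tilde\Sigma:=z+\cS[R]$, with blocks $\diag(\tilde p_k,\tilde q_k)$. Put $\Lambda:=\|\tilde\Sigma-\Sigma\|$, $\tilde w:=z\tilde q_1$ and $u:=|\tilde w-w(z)|$. Then $u\lesssim\Lambda+1/n$.

\smallskip
\noindent\textsc{Claim}: There is a constant $c_0>0$ such that $\Lambda\le c_0$ implies
\begin{equation}\label{dichotomy}
\Lambda\lesssim u+\delta,\qquad\gamma u\lesssim\delta+u^2,\qquad u^2\lesssim\delta+\gamma u.
\end{equation}

For small $c_0$ the block matrix $\tilde M:=(A-\tilde\Sigma)^{-1}$ exists and $\|\tilde M-M\|\lesssim\Lambda$. It satisfies $R=\tilde M(I-\Pi(R))$, and \eqref{norms} gives the stated bound on $\var{\tilde M}$. Hence $|R-\tilde M|_*\lesssim\delta$. So the blocks $\diag(\hat p_k,\hat q_k)$ of $z+\cS[\tilde M]$ are within $O(\delta)$ of those of $\tilde\Sigma$. By the definition of $\cS$ we have $\hat p_1=\hat q_n=z$ and
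$$n(\hat p_{k+1}-\hat p_k)=-\frac{\hat p_k}{\hat p_k\hat q_k-\theta k/n}+O(\delta),\qquad n(\hat q_{k+1}-\hat q_k)=\frac{\hat q_k}{\hat p_k\hat q_k-\theta k/n}+O(\delta).$$
The product $\hat p_k\hat q_k$ therefore changes by $O(\delta/n)$ at each step, and equals $\tilde w+O(\delta)$ for all $k$. Inserting this in the first recursion and solving it, we get $\tilde\Sigma=\Sigma(z,\tilde w)+O(\delta)$. This gives the first bound in \eqref{dichotomy}.

The condition $\hat q_n=z$ now gives $\Phi(\tilde w)-\Phi(w(z))=O(\delta)$. The second bound follows by Taylor's formula, because $|\Phi'(w(z))|\asymp\gamma$. When $\gamma$ is small we have $|\Phi''(w(z))|\gtrsim1$, and the third bound follows in the same way. When $\gamma\gtrsim1$ it is trivial. This proves the claim.

\smallskip
We have $R-M=M(\tilde\Sigma-\Sigma)R-M\Pi(R)$ and $\tilde\Sigma-\Sigma=\cS[R-M]+O(1/n)$. At $\eta=1/\tau$ these give $\Lambda\le\tau\Lambda+O(\delta)$, so $\Lambda\lesssim\delta$ there.

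Now decrease $\eta$. For a large constant $C_1$, the set where $\gamma^2\ge C_1\delta$ is an interval containing $1/\tau$. On it, the second bound in \eqref{dichotomy} leaves two separated possibilities, $u\lesssim\delta/\gamma$ and $u\gtrsim\gamma$, and by continuity the first one persists. Below this interval, the third bound gives $u\lesssim\sqrt\delta$. In both cases $\Lambda\lesssim\sqrt\delta$, so $\Lambda$ never reaches $c_0$. Thus $\Lambda\lesssim\delta/(\gamma+\sqrt\delta)$ throughout, and the lemma follows.
\end{proof}

\subsection{The resolvent}

Let $\mathbf D:=\{z:\tau\le E\le1/\tau,\ N^{-1+\tau}\le\eta\le1/\tau\}$ and $\Psi:=\sqrt{\rho/(n\eta)}+1/(n\eta)$.

\begin{proposition}\label{localLaw}
Uniformly in $z\in\mathbf D$,
$$G-M=O_\prec(\Psi),\qquad|G-M|_*\prec\frac{\Psi^2}{\gamma+\Psi}\lesssim\frac1{n\eta}.$$
\end{proposition}

In particular, by \eqref{familyTrace}, $n^{-1}\sum_i(\gl_i^{(n)}-z^2)^{-1}=\av G/z$ converges to $w(z)/z^2-1$. This identifies $f_\theta$ as the limiting density.

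To state the probabilistic input, define $\hat\Pi$ in the same way as $\Pi$, with $\hat\cS[R]:=\ev[WRW]$ in place of $\cS[R]$. For $z\in\CC_+$ the equation $\hat\Pi(\hat M)=0$ has a unique solution with $\Im\hat M\ge0$ (Lemma 1.4 in \cite{HKR}). The equation gives $\|\hat M\|\le1/\eta$, and uniqueness then gives continuity in $z$. The next theorem holds for any deterministic Hermitian $A$, and any Hermitian $W$ whose entries are centered, independent up to symmetry, and satisfy $\ev|\sqrt NW_{xy}|^r=O(1)$ for each $r$.

\begin{known}[Theorem 1.5 in \cite{HKR}]\label{HKRthm}
Suppose that at $z\in\mathbf D$ we have $\|\hat M\|=O(1)$ and $G-\hat M=O_\prec(\psi)$ for a deterministic $\psi\in[N^{-1},N^{\tau/10}]$. Let $\hat\omega^2:=(\|\Im\hat M\|+\psi+\eta)/(N\eta)$. Then $\hat\Pi(G)=O_\prec((1+\psi)^3\hat\omega)$, and $\av{B\hat\Pi(G)}\prec(1+\psi)^6\hat\omega^2$ for deterministic $B=O(1)$.
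\end{known}

\begin{proof}[Proof of Proposition \ref{localLaw}]
1. \textsc{Passing from $\hat\Pi$ to $\Pi$}. If $x'$ is the other index in the block of $x$, then
\begin{equation}\label{Sdiff}
(\hat\cS[R]-\cS[R])_{xy}=\delta_{xy}\,\ev|W_{xx'}|^2\,R_{x'x'}+\ev[W_{xy}^2]\,R_{yx}.
\end{equation}
The equation for $\hat M$ is invariant under conjugation by diagonal sign matrices that are constant on each block. By uniqueness $\hat M$ is a block matrix, so \eqref{Sdiff} gives $\|\Pi(\hat M)\|\lesssim\|\hat M\|^2/n$. On any interval $[\eta_0,1/\tau]$ where $\|\hat M-M\|\le2$, Lemma \ref{stability} applies with $\delta\asymp1/n$ and gives
$$\|\hat M-M\|\lesssim\frac1{n\gamma+\sqrt n}\lesssim\frac1{n\eta}.$$
By continuity this holds for all $\eta\in(0,1/\tau]$.

Suppose now that $G-M=O_\prec(\psi)$, where $1/(n\eta)\le\psi\le N^{\tau/10}$, and let $\omega^2:=(\rho+\psi)/(n\eta)$. We claim that
\begin{equation}\label{PiBound}
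\Pi(G)=O_\prec\big((1+\psi)^3\omega\big),\qquad|\Pi(G)|_*\prec(1+\psi)^6\omega^2.
\end{equation}
Theorem \ref{HKRthm} gives this for $\hat\Pi(G)$. The difference is $YG$, where $Y:=\hat\cS[G]-\cS[G]$. For deterministic unit vectors, \eqref{Sdiff} gives $v^*Ye_y\prec(1+\psi)/n$, and the Ward identity gives $\|Gv'\|\prec\sqrt n\,\omega$. So $v^*YGv'\prec(1+\psi)\omega$. Also $|YG|_*\le N^{-1}\hs Y\hs G\lesssim n^{-2}\hs G^2\prec\omega^2$. This proves \eqref{PiBound}.

\smallskip
2. \textsc{A rough bound}. Fix $E$. Since $|\partial_\eta(v^*Gv)|\le|v^*Gv|/\eta$,
\begin{equation}\label{monotone}
\eta\mapsto\eta\,|v^*G(E+i\eta)v|\quad\text{is nondecreasing}.
\end{equation}
Suppose that $G=O_\prec(1)$ for $\eta\ge\eta_0$, as is the case for $\eta_0=1$. Let $\gep:=\tau/100$. By \eqref{monotone} and polarization, $G-M=O_\prec(n^\gep)$ at the points of $\mathbf D$ with $\eta\ge n^{-\gep}\eta_0$. By \eqref{PiBound}, Lemma \ref{stability} applies there with high probability, with $R=G$ and $\delta=n^{-\tau/2}$. In
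\begin{equation}\label{GminusM}
G-M=(\tilde M-M)-\tilde M\,\Pi(G),
\end{equation}
we expand the last $\tilde M$ by \eqref{Abel} and apply \eqref{PiBound} to each $P\,\Pi(G)$. We get $G-M=O_\prec(n^{-\tau/4})$. After a bounded number of such steps this holds on all of $\mathbf D$.

\smallskip
3. \textsc{The optimal bound}. Suppose that $G-M=O_\prec(\psi)$ on $\mathbf D$, where $\Psi\le\psi\lesssim1$ and $\psi$ is continuous and nonincreasing in $\eta$. The ratio $\rho/\eta=1/(2\Re\sqrt{z-E_+})$ is nonincreasing in $\eta$, and hence so are $\Psi$ and $\omega$. Lemma \ref{stability} with $\delta=n^\gep\omega^2$, for arbitrarily small $\gep$, together with \eqref{PiBound} and \eqref{GminusM}, gives
$$G-M=O_\prec(\omega),\qquad|G-M|_*\prec\frac{\omega^2}{\gamma+\omega}.$$
For $\psi=\psi_j:=\Psi+(n\eta)^{-1+2^{-j}}$ we have $\omega\lesssim\psi_{j+1}$. Starting from $j=0$ and iterating, we get $G-M=O_\prec(\Psi)$. For $\psi=\Psi$ we have $\omega\asymp\Psi$, which gives the second estimate. The last inequality of the proposition follows from $\rho\le\gamma$.
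\end{proof}

\begin{corollary}\label{localCor}
\begin{enumerate}
\item The entries of the eigenvectors $u_a$ with $\sigma_a\in[\tau,1/\tau]$ are $O_\prec(n^{-1/2})$.
\item For every $\gep>0$, $\pr(\|H\|>E_++n^{-2/3+\gep})\to0$.
\end{enumerate}
\end{corollary}

\begin{proof}
(i) Use $|u_a(x)|^2\le\eta\Im G_{xx}(\sigma_a+i\eta)$ with $\eta=n^{-1+\gep}$ and $\gep$ arbitrarily small.

(ii) Let $\eta=n^{-2/3}$ and $E_++n^{-2/3+\gep}\le E\le1/\tau$. Then $\gamma\ge n^{-1/3+\gep/2}$, $\rho\lesssim\eta/\gamma$ and $\Psi\lesssim n^{-1/3}$. So $\Im\av G\prec\rho+\Psi^2/\gamma\lesssim n^{-1/3-\gep/2}$. An eigenvalue at $E$ would give $\Im\av G\ge n^{-1/3}/2$, so with probability tending to one there is none in this range. Finally, $\ev\|H\|\lesssim1$ by the inequality of \cite{Lat}. Thus $\pr(\|H\|>1/\tau)=O(\tau)$, and $\tau$ is arbitrary.
\end{proof}

\section{The eigenvectors}\label{queSec}

In this section and the next we fix $E_0\in(0,E_+]$. We speak of the \emph{bulk} if $E_0<E_+$ and of the \emph{edge} if $E_0=E_+$. Let $w_0:=w(E_0)$ and $M_0:=M(E_0,w_0)$, so that $M_0^*=M(E_0,\bar w_0)$. Define the regular Hermitian matrices
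$$U:=E_0\,\frac{M(E_0,w_0)-M(E_0,\bar w_0)}{w_0-\bar w_0},\qquad V:=E_0\,\frac{\Sigma(E_0,w_0)-\Sigma(E_0,\bar w_0)}{w_0-\bar w_0}.$$
Here and below, a divided difference at two equal points is a derivative. The corresponding divided difference of $\Phi$ vanishes, both in the bulk and at the edge. So the resolvent identity, \eqref{family} and \eqref{familyTrace} give
\begin{equation}\label{UV}
U=M_0VM_0^*=M_0^*VM_0,\qquad V=\cS[U]+O(1/n),\qquad\av U=1+O(1/n).
\end{equation}
The next proposition says that all the eigenvectors near $E_0$ have the profile $U$.

\begin{proposition}\label{QUE}
Let $\cQ$ be the maximum of $|Nu_au_b^*-\delta_{ab}U|_*$ over all $a,b$ for which $\sigma_a$ and $\sigma_b$ are within $n^{-3/5}$ of $E_0$. Then $\ev\cQ\prec n^{-1/50}$.
\end{proposition}

We need a linear counterpart of Lemma \ref{stability}.

\begin{lemma}\label{linear}
Let $M_1,M_2\in\{M_0,M_0^*\}$, and suppose that $|R-M_1\cS[R]M_2|_*\le\delta$. Then $|\av{CR}|\lesssim\delta+|R|_*/n$ for every regular $C$ with $\av{CU}=O(1/n)$.
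\end{lemma}

\begin{proof}
Write $M_j=M(E_0,w_j)$. Let $V'$ and $\chi$ be the divided differences of $E_0\Sigma(E_0,\cdot)$ and $\Phi$ at $w_1,w_2$. By \eqref{family},
$$V'=\cS[M_1V'M_2]+\chi J+O(1/n).$$
The first block of $V'$ is $\diag(0,1)+O(1/n)$, because $p(0)=z$ and $q(0)=w/z$. The first block of $\cS[R]$ is $\diag(0,\alpha)$ for some $\alpha$ with $|\alpha|\lesssim|R|_*$. Put $Y:=\cS[R]-\alpha V'$ and $\delta':=\delta+|R|_*/n$. Then $Y_1=O(\delta')$ and
$$Y=\cS[M_1YM_2]-\alpha\chi J+O(\delta').$$
Subtracting the first block of this equation from the $k$-th gives $\|Y_k\|\lesssim\delta'+n^{-1}\sum_{j\le k}\|Y_j\|$. By Gronwall's inequality $Y=O(\delta')$, and then the equation gives $\alpha\chi=O(\delta')$.

If $w_1=w_2\notin\R$, then $\chi=\Phi'(w_1)\ne0$. So $\cS[R]=O(\delta')$ and $|R|_*\lesssim\delta'$. In all other cases $V'=V$ and $M_1VM_2=U$, so $|R-\alpha U|_*\lesssim\delta'$. Either way the lemma follows from \eqref{norms}.
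\end{proof}

We also use the cumulant expansion (Lemma 2.4 in \cite{HKR} and its complex version). Let $\partial_{xy}$ be the derivative in the direction of the matrix unit $e_xe_y^*$, so that $\partial_{xy}G=-Ge_xe_y^*G$. Let $f$ be a polynomial in the entries of resolvents, whose derivatives of order $r$ in $\partial_{xy},\partial_{yx}$ are $O_\prec(b_r)$. For $x,y$ in different blocks,
\begin{equation}\label{cumulant}
\ev[W_{xy}f]=S_{xy}\,\ev\big[(\partial_{yx}+\one_{\beta=1}\partial_{xy})f\big]+O_\prec(n^{-3/2}b_2+n^{-2}b_3),
\end{equation}
while $\ev[W_{xy}f]\prec b_1/n$ for $x,y$ in the same block. The bound on the last derivative used must persist when $W_{xy}$ is replaced by any value of modulus at most $n^{-1/3}$. In both our applications it follows from $\max_{x,y}|G_{xy}|\prec1$ and the Ward identity, and this bound on the entries persists by the resolvent identity.

\begin{proof}[Proof of Proposition \ref{QUE}]
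Let $\eta:=n^{-3/5}$ and $G:=G(E_0+i\eta)$. Here $\rho\asymp1$ in the bulk and $\rho\asymp\sqrt\eta$ at the edge. In both cases $\Psi\lesssim\rho$ and $\|M(E_0+i\eta)-M_0\|\lesssim\eta/\rho$. Take a regular Hermitian $C$ with $\av{CU}=O(1/n)$, and put
$$\Theta:=\av{\Im G\,C\,\Im G\,C}=\frac{\eta^2}N\sum_{a,b}g_a^2g_b^2|C_{ab}|^2,$$
where $g_a:=|\sigma_a-E_0-i\eta|^{-1}$ and $C_{ab}:=u_a^*Cu_b$. For $j=1,2$, let $(z_j,G_j,M_j)$ be either $(E_0+i\eta,G,M_0)$ or $(E_0-i\eta,G^*,M_0^*)$, and let $T:=G_1CG_2$. Then $\Theta$ is a linear combination of the four traces $\av{CT}$.

\smallskip
1. \textsc{Bounds on $T$}. The Ward identity and Proposition \ref{localLaw} give $N^{-1}\sum_ag_a^2\prec\rho/\eta$, $T=O_\prec(1/\eta)$ and $\eta\Theta\prec1$. Moreover,
\begin{equation}\label{traceNorm}
\av{|T|}\prec\frac\rho\eta,\qquad\av{|T|}\prec\frac{(\eta\Theta)^{1/6}}\eta.
\end{equation}
The first bound follows from the Cauchy--Schwarz inequality. For the second, note that for $t\ge\eta$ there are $O_\prec(nt)$ eigenvalues within $t$ of $E_0$, so that $N^{-1}\sum_ag_a\prec1$. By H\"older's inequality,
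$$\frac1N\sum_{a,b}g_ag_b|C_{ab}|^2\le\Big(\frac\Theta{\eta^2}\Big)^{1/3}\Big(\frac1N\sum_{a,b}\sqrt{g_ag_b}\,|C_{ab}|^2\Big)^{2/3}\prec\Big(\frac\Theta{\eta^2}\Big)^{1/3}.$$
For every $Y$ with $\|Y\|\le1$ we have $N^{-1}\sum_{a,b}g_ag_b|u_b^*Yu_a|^2\le N^{-1}\sum_ag_a^2\prec1/\eta$. So $\sup_Y|\av{YT}|\prec\eta^{-1/2}(\Theta/\eta^2)^{1/6}$ by Cauchy--Schwarz, which is the second bound.

\smallskip
2. \textsc{An equation for $\ev T$}. Let $\mathcal W:=WT+\cS[G_1]T+\cS[T]G_2$. From $(A+W-z_1)T=CG_2$ we get
\begin{equation}\label{Teq}
T-M_1\cS[T]M_2=M_1\Big\{CG_2+\cS[T](G_2-M_2)+\big(z_1+\cS[G_1]-A+M_1^{-1}\big)T-\mathcal W\Big\}.
\end{equation}
We have $|CG_2|_*\prec1$. By Proposition \ref{localLaw} and \eqref{family},
$$|G_2-M_2|_*+\|z_1+\cS[G_1]-A+M_1^{-1}\|\prec\frac1{n\eta}+\frac\eta\rho.$$
So, by \eqref{norms} and \eqref{traceNorm}, the first three terms in the braces have seminorm $|\cdot|_*$ of size $O_\prec(1+(\eta\Theta)^{1/6}/(n\eta^2))$.

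For the last term, take a regular $B$ and apply \eqref{cumulant} to $\av{BWT}=N^{-1}\sum_{x,y}W_{xy}(TB)_{yx}$, with $b_1=b_2=b_3=1/\eta$. The error terms and the pairs in the same block contribute $O_\prec(1/(\sqrt n\,\eta))$. Since
$$\partial_{yx}(TB)_{yx}=-(G_1)_{yy}(TB)_{xx}-T_{yy}(G_2B)_{xx},$$
the terms with $\partial_{yx}$ cancel the rest of $\ev\av{B\mathcal W}$. The terms with $\partial_{xy}$ are bounded by the expectation of
$$\frac1N\sum_{x,y}S_{xy}\big|(G_1)_{yx}(TB)_{yx}+T_{yx}(G_2B)_{yx}\big|\lesssim\frac{\hs G\hs T}{n^2}\prec\frac{(\eta\Theta)^{1/2}}{n\eta^2}\prec\frac{(\eta\Theta)^{1/6}}{n\eta^2},$$
where we used $\hs T^2=N\Theta/\eta^2$.

\smallskip
3. \textsc{Conclusion}. Take expectations in \eqref{Teq} and apply Lemma \ref{linear} to $R=\ev T$. With Jensen's inequality we get
$$\ev\Theta\prec1+\frac1{\sqrt n\,\eta}+\frac{(\eta\,\ev\Theta)^{1/6}}{n\eta^2}.$$
For $\vartheta:=n\eta^2\,\ev\Theta$ this reads $\vartheta\prec n^{-1/10}+(n^{-2/5}\vartheta)^{1/6}$, and so $\vartheta\prec n^{-2/25}$. The sum of $|C_{ab}|^2$ over the pairs $a,b$ in the definition of $\cQ$ is at most $4N\eta^2\Theta$. Taking for $C$ the real and imaginary parts of $P-\av{PU}I$, we obtain for each $P\in\cP$
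$$\ev\max_{a,b}\big|u_b^*Pu_a-\delta_{ab}\av{PU}\big|^2\prec n^{-2/25}.$$
We sum this over the $O(n^{1/50})$ matrices $P$ whose number of nonzero blocks is a multiple of $\lfloor n^{49/50}\rfloor$. By Corollary \ref{localCor}(i), replacing any $P$ by the nearest of these changes $u_b^*Pu_a$ and $\av{PU}$ by $O_\prec(n^{-1/50})$. Hence $\ev\cQ^2\prec n^{-3/50}+n^{-1/25}$.
\end{proof}

\section{Loop equations. Proof of Theorem \ref{mainThm}}\label{loopSec}

Define the local scale $\ell$, and a number $h$, by
$$\ell:=\frac{E_0}{N\Im w_0}\ \text{ in the bulk},\qquad\ell:=(Nc_+)^{-2/3}\ \text{ at the edge},\qquad h:=\frac1{N\ell}.$$
Let $\bar M:=(M_0+M_0^*)/2$. In the bulk $h\asymp1$ and $M_0=\bar M+ihU$. At the edge $h\asymp n^{-1/3}$, $h^2=c_+^2\ell$ and $M_0=\bar M$. Put $\nu_a:=(\sigma_a-E_0)/\ell$ and
$$s(\zeta):=\frac1h\av{G(E_0+\ell\zeta)-\bar M}=\sum_a\frac1{\nu_a-\zeta}-\frac{\av{\bar M}}h .$$
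Let $\Xi(\zeta):=-1$ in the bulk and $\Xi(\zeta):=\zeta$ at the edge. For $r\ge1$ and $\zeta_1,\dots,\zeta_r\in\CC\setminus\R$, define
\begin{multline*}
\mathcal L(\zeta_1,\dots,\zeta_r):=\ev\Big[\Big(s(\zeta_1)^2-\Xi(\zeta_1)+\frac{2-\beta}\beta s'(\zeta_1)\Big)\prod_{j=2}^rs(\zeta_j)\Big]\\
+\frac2\beta\sum_{j=2}^r\ev\Big[\partial_{\zeta_j}\frac{s(\zeta_1)-s(\zeta_j)}{\zeta_1-\zeta_j}\prod_{l\ne1,j}s(\zeta_l)\Big].
\end{multline*}
The derivative in the second line equals $\sum_a(\nu_a-\zeta_1)^{-1}(\nu_a-\zeta_j)^{-2}$, and this is also its meaning when $\zeta_j=\zeta_1$. The following is a special case of the criterion of Bourgade and Huang.

\begin{known}[Theorems 1.9 and 1.12 in \cite{BH}]\label{BHthm}
Let $\beta>0$ be rational. For each $n$, let $s$ be the sum of a real constant and the Stieltjes transform of a random configuration $\sum_{a\le N}\delta_{\nu_a}$ on $\R$. Suppose that, for every $r\ge1$, $\mathcal L\to0$ uniformly on compact subsets of $(\CC\setminus\R)^r$. Then the configuration converges in distribution, in the vague topology, to $\mathrm{Sine}_\beta$ if $\Xi=-1$ and to $\mathrm{Airy}_\beta$ if $\Xi(\zeta)=\zeta$.
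\end{known}

Vague convergence does not control the largest point, so we verify the hypothesis on a growing set. Fix any sequence $L_n\to\infty$ with $L_n=n^{o(1)}$. Call $\zeta$ \emph{microscopic} if $|\zeta|\le L_n$ and $|\Im\zeta|\ge1/L_n$.

\begin{proposition}\label{loopProp}
For every $r\ge1$ we have $\mathcal L(\zeta_1,\dots,\zeta_r)\prec n^{-1/800}$, uniformly in microscopic $\zeta_1,\dots,\zeta_r$.
\end{proposition}

\begin{proof}[Proof of Theorem \ref{mainThm}]
Take $E_0=\sqrt{\gl_0}$ for (i) and $E_0=E_+$ for (ii). By Proposition \ref{loopProp} and Theorem \ref{BHthm}, $\sum_a\delta_{\nu_a}$ converges to $\mathrm{Sine}_\beta$ or $\mathrm{Airy}_\beta$. For $\sigma_a>0$, the corresponding eigenvalue $\gl=\sigma_a^2$ satisfies
$$\frac{\gl-E_0^2}{2E_0\ell}=\nu_a+O(\ell\nu_a^2).$$
The factor $1/(2E_0\ell)$ equals $\pi nf_\theta(\gl_0)$ in the bulk and $(2+2\theta)^{1/3}n^{2/3}/\gl_+$ at the edge. This proves (i). For (ii), it remains to show that
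\begin{equation}\label{tight}
\lim_{t_0\to\infty}\limsup_{n\to\infty}\pr\big(\max_a\nu_a\ge t_0\big)=0.
\end{equation}
We use the loop equations to bound moments, as in \cite{BMP}. By Corollary \ref{localCor}(ii) we can choose $L_n$ so that $\pr(\max_a\nu_a>L_n-1)\to0$. For $1\le t\le L_n-1$, let $\zeta:=t+i$, $s:=s(\zeta)$ and $Z:=s^2-\zeta$. Both numbers $|s\pm\sqrt t|$ are at least $\Im s$, and the larger is at least $\max\{|s|,\sqrt t\}$. Thus
\begin{equation}\label{ImS}
\max\{|s|,\sqrt t\}\,\Im s\le|s^2-t|\le|Z|+1.
\end{equation}
Expand $Z\bar Z^2$ as a polynomial in $s(\zeta)$ and $s(\bar\zeta)=\bar s$. Its coefficients are $n^{o(1)}$. Apply Proposition \ref{loopProp} to each monomial, with $\zeta_1=\zeta$. The number $|s'(\zeta)|$ and the sum $\sum_a|\nu_a-\zeta|^{-3}$ are at most $\Im s$. So
$$\ev|Z|^4\lesssim\ev\big[|Z|^3\Im s\big]+\ev\big[|Z|^2|s|\Im s\big]+1\lesssim\ev(1+|Z|)^{7/2},$$
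where the last step uses \eqref{ImS}. Hence $\ev|Z|^4\lesssim1$, and \eqref{ImS} gives $\ev(\Im s)^4\lesssim t^{-2}$. If some $\nu_a$ lies in $[t,t+1]$, then $\Im s\ge1/2$. This event therefore has probability $O(t^{-2})$, and summing over the integers $t\ge t_0$ gives \eqref{tight}.
\end{proof}

It remains to prove Proposition \ref{loopProp}. For microscopic $\zeta$ and $G=G(E_0+\ell\zeta)$ we have
\begin{equation}\label{micro}
G-\bar M=O_\prec(h),\qquad s(\zeta)\prec1,\qquad\ell\,(G^2)_{xy}\prec h.
\end{equation}
At the edge, the first bound follows from Proposition \ref{localLaw} and \eqref{wEdge}. In the bulk it follows from Proposition \ref{localLaw} and \eqref{monotone}, since $\tau$ is arbitrary. The other two bounds follow from the first and the Ward identity.

The number of eigenvalues within $\eta$ of $E_0$ is at most $2N\eta\Im\av{G(E_0+i\eta)}$. In both cases this gives $\#\{a:|\nu_a|\le t\}\prec t^{3/2}$ for $t\ge1$. With $K:=n^{1/200}$, it follows that
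\begin{equation}\label{count}
\#\{a:|\nu_a|\le K\}\prec K^{3/2},\qquad\sum_{|\nu_a|>K}\nu_a^{-2}\prec K^{-1/2},\qquad\sum_a|\nu_a-\zeta|^{-2}\prec1.
\end{equation}
Since $K\ell\le n^{-3/5}$, Proposition \ref{QUE} applies to all $a$ with $|\nu_a|\le K$. We measure errors by
$$\err:=K^{-1/4}+K^3\cQ,\qquad\text{which satisfies}\qquad\ev\,\err\prec n^{-1/800}.$$

\begin{lemma}\label{reduction}
Let $\zeta,\zeta'$ be microscopic, and let $G,G'$ be the corresponding resolvents.
\begin{enumerate}
\item $|G-\bar M-hs(\zeta)U|_*\prec h\err$.
\item For regular $B$ and $j\in\{1,2\}$,
$$N\ell^{j+1}\sum_{x,y}S_{xy}(GB)_{yx}(G'^j)_{xy}=\av{BVU}\sum_a\frac1{(\nu_a-\zeta)(\nu_a-\zeta')^j}+O_\prec(\err).$$
\end{enumerate}
\end{lemma}

\begin{proof}
(i) For $P\in\cP$ and $C:=P-\av{PU}I$, we must show that $\av{C(G-\bar M)}\prec h\err$. Let $\tilde\zeta:=iK^{1/4}$ and $\tilde z:=E_0+\ell\tilde\zeta$. Proposition \ref{localLaw} gives $\av{C(G(\tilde z)-M(\tilde z))}\prec hK^{-1/4}$.

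The matrix $M(\tilde z)-\bar M$ is a bounded multiple of $U$, up to an error $O(\ell K^{1/4})$. In the bulk this holds because $M_0=\bar M+ihU$. At the edge it follows from \eqref{wEdge} and Taylor's formula in $w$. So $\av{C(M(\tilde z)-\bar M)}=O(\ell K^{1/4})$, which is $O(h\err)$.

Finally,
$$\av{C(G-G(\tilde z))}=h\sum_au_a^*Cu_a\Big(\frac1{\nu_a-\zeta}-\frac1{\nu_a-\tilde\zeta}\Big).$$
By \eqref{count}, the terms with $|\nu_a|\le K$ contribute $O_\prec(hK^{3/2}\cQ)$, and the others $O_\prec(hK^{1/4}K^{-1/2})$.

\smallskip
(ii) We have $|\sum_{x,y}S_{xy}R_{yx}R'_{xy}|\le n^{-1}\hs R\hs{R'}$. So, by \eqref{count}, we may delete the terms with $|\nu_a|>K$ from the spectral decompositions of $G$ and $G'$, and from the sum on the right, at a cost $O_\prec(K^{-1/4})$. There remain $O_\prec(K^3)$ pairs $a,b$. The coefficient of $(\nu_a-\zeta)^{-1}(\nu_b-\zeta')^{-j}$ on the left is
$$u_a^*B\,\cS[Nu_au_b^*]\,u_b=\delta_{ab}\,u_a^*BVu_a+O(\cQ+1/n)=\delta_{ab}\av{BVU}+O(\cQ+1/n),$$
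by \eqref{norms} and \eqref{UV}. Summing over these pairs gives the claim.
\end{proof}

\begin{lemma}\label{quadratic}
Let $B:=UV$ in the bulk and $B:=VM_0$ at the edge, and let $\kappa:=\av{BVU}$. Then $|\kappa|\asymp1$, and for microscopic $\zeta$ and $z=E_0+\ell\zeta$,
$$\av{B\,\Pi_z(G)}=\kappa h^2\big(s(\zeta)^2-\Xi(\zeta)\big)+O_\prec(h^2\err).$$
\end{lemma}

\begin{proof}
1. \textsc{The bulk}. Here $\kappa=N^{-1}\hs{VU}^2$. The $(2,2)$ entry of the $k$-th block of $VU=VM_0VM_0^*$ is $|E_0/w_0|^2+O(k/n)$, so $\kappa\gtrsim1$. Let $R:=\bar M+hs(\zeta)U$. Then
$$\Pi(G)-\Pi(R)=(z-A+\cS[G])(G-R)+\cS[G-R]R.$$
By \eqref{norms}, \eqref{micro} and Lemma \ref{reduction}(i), $\av{B\,\Pi_z(G)}=\av{B\,\Pi_{E_0}(R)}+O_\prec(\err)$.

The function $t\mapsto\av{B\,\Pi_{E_0}(\bar M+htU)}$ is a quadratic polynomial with leading coefficient $\kappa h^2+O(1/n)$. It is $O(1/n)$ at $t=\pm i$, because \eqref{family} holds for both $M_0$ and $M_0^*$. So its coefficients are within $O(1/n)$ of those of $\kappa h^2(t^2+1)$.

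\smallskip
2. \textsc{The edge}. For any matrix $D$,
$$\Pi_z(M_0+D)=\Pi_{E_+}(M_0)+(z-E_+)(M_0+D)+(E_+-A+\cS[M_0])D+\cS[D]M_0+\cS[D]D.$$
Here $E_+-A+\cS[M_0]$ equals $-M_0^{-1}$ up to a diagonal matrix of size $O(1/n)$. The choice of $B$ removes the terms linear in $D$, since
$$\av{B(\cS[D]M_0-M_0^{-1}D)}=\av{(\cS[U]-V)D}$$
and $\cS[U]-V$ is diagonal and $O(1/n)$. Also $\av{BM_0}=\av U$. So, for bounded $z$,
\begin{equation}\label{edgeExp}
\av{B\,\Pi_z(M_0+D)}=(z-E_+)(1+\av{BD})+\av{B\,\cS[D]D}+O\Big(\frac{1+\max_{x,y}|D_{xy}|}n\Big).
\end{equation}

First take $z=E_++\ell$ and $D=M(z)-M_0$, which is $hU+O(\ell)$ by \eqref{wEdge}. The left side is $O(1/n)$, and we get $\ell+\kappa h^2=O(h^3)$. In particular $\kappa\to-c_+^{-2}$.

Next take $z=E_++\ell\zeta$ and $D=G-M_0$. By \eqref{norms} and \eqref{micro}, $\var{\cS[D]}\prec h$. So Lemma \ref{reduction}(i) allows us to replace the second $D$ in $\av{B\,\cS[D]D}$ by $hs(\zeta)U$, and then the first, each at a cost $O_\prec(h^2\err)$. Now \eqref{edgeExp} gives $\av{B\,\Pi_z(G)}=\ell\zeta+\kappa h^2s(\zeta)^2+O_\prec(h^2\err)$. Substituting $\ell=-\kappa h^2+O(h^3)$ finishes the proof.
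\end{proof}

\begin{proof}[Proof of Proposition \ref{loopProp}]
Let $B$ and $\kappa$ be as in Lemma \ref{quadratic}. Write $G_j:=G(E_0+\ell\zeta_j)$, $G:=G_1$, $F:=\prod_{j\ge2}s(\zeta_j)$, and $F_j$ for the same product without the factor $s(\zeta_j)$. We apply \eqref{cumulant} to
$$\ev[\av{BWG}F]=\frac1N\sum_{x,y}\ev\big[W_{xy}(GB)_{yx}F\big].$$
We have $\partial_{yx}s(\zeta_j)=-\ell(G_j^2)_{xy}$. By \eqref{micro}, every derivative of $s(\zeta_j)$ of positive order is $O_\prec(h)$, and we can take $b_1=b_3=1$. (The bound $s(\zeta_j)\prec1$ persists when one entry of $W$ is changed, because the derivatives of $s(\zeta_j)$ remain $O_\prec(1)$.)

For $x,y$ in different blocks we can take $b_2=h$. This is clear for the terms in which a derivative falls on $F$. A second derivative of $(GB)_{yx}$ is a sum of products $G_{yx_1}G_{y_1x_2}(GB)_{y_2x}$ with $\{x_1,y_1\}=\{x_2,y_2\}=\{x,y\}$. The three factors cannot all be diagonal entries. An off-diagonal one is $O_\prec(h)$ by \eqref{micro}, since $\bar M$ and $\bar MB$ are block matrices.

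The errors, including the pairs in the same block, therefore add up to $O_\prec(n^{-1/2}h+n^{-1})$, which is $O_\prec(n^{-1/6}h^2)$. The terms $\partial_{yx}(GB)_{yx}=-G_{yy}(GB)_{xx}$ add up to $-\ev[\av{B\,\cS[G]G}F]$. Since $\Pi(G)=WG+\cS[G]G$, and since the resolvents are symmetric when $\beta=1$, we obtain
\begin{multline*}
\ev\big[\av{B\,\Pi(G)}F\big]+\frac{\one_{\beta=1}}N\,\ev\Big[F\sum_{x,y}S_{xy}(GB)_{yx}G_{xy}\Big]\\
+\frac{2\ell}{\beta N}\sum_{j=2}^r\ev\Big[F_j\sum_{x,y}S_{xy}(GB)_{yx}(G_j^2)_{xy}\Big]=O_\prec(n^{-1/6}h^2).
\end{multline*}
By Lemmas \ref{quadratic} and \ref{reduction}(ii), the left side is $\kappa h^2\mathcal L(\zeta_1,\dots,\zeta_r)+O_\prec(h^2\,\ev\,\err)$. Dividing by $\kappa h^2$ gives the proposition.
\end{proof}

\section{The smallest eigenvalues. Proof of Theorem \ref{hardThm}}\label{hardSec}

We build the inverse of $X(n)$ by forward substitution, as is done in \cite{VT} to study the condition number when the entries are i.i.d. The $k$-th row of $X(n)^{-1}$, padded with zeros, is a row vector $r_k\in\ell^2(\mathbb N)$ that does not depend on $n\ge k$. With $e_k$ now the $k$-th unit row vector,
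$$r_k=X_{k,k}^{-1}(e_k-v_k),\qquad v_k:=\sum_{j<k}X_{k,j}r_j.$$
The operator $Q_n:=\sum_{k\le n}r_k^*r_k$ is $(X(n)X(n)^*)^{-1}$ padded with zeros. Its nonzero eigenvalues are the numbers $1/(n\gl_i^{(n)})$. With $a_k:=|X_{k,k}|^{-2}$,
\begin{equation}\label{urn}
Q_k=Q_{k-1}+a_k(e_k-v_k)^*(e_k-v_k).
\end{equation}
Given the diagonal and the first $k-1$ rows, $v_k$ has mean zero and $v_k^*v_k$ has mean $Q_{k-1}$.

\begin{proof}[Proof of Theorem \ref{hardThm}]
(i) By (A2), (A3) and the Borel--Cantelli lemma, $a_k=(\theta k)^{-1}+O(k^{-5/4})$ almost surely. We condition on a diagonal with this property. For $\pi_n:=\prod_{k\le n}(1+a_k)$, the ratio $\pi_n/n^{1/\theta}$ then has a finite positive limit, and $\sum_ka_k/\pi_k=1$. By \eqref{urn},
$$\frac{Q_n}{\pi_n}-\sum_{k\le n}\frac{a_k}{\pi_k}\,e_k^*e_k$$
is a martingale with mean zero. Since $Q_n\ge0$, its trace norm has expectation at most $2$. The trace class is a separable dual space, so an $L^1$-bounded martingale with values in it converges almost surely (see Chapters III and V of \cite{DU}). Therefore $n^{-1/\theta}Q_n$ converges almost surely, in trace norm, to an operator $Q_\infty\ge0$. Its ordered eigenvalues converge to those of $Q_\infty$, and it remains to show that $Q_\infty$ has infinite rank.

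Fix $m$. For $k\ge m$ let $R_k$ be the upper left $m\times m$ corner of $Q_k$. It is positive definite, because $R_k\ge R_m=(X(m)X(m)^*)^{-1}$. For $k>m$, \eqref{urn} gives
$$\det R_k=(1+a_ky_k)\det R_{k-1},\qquad y_k:=\mathbf x_kY(Y^*Y)^{-1}Y^*\mathbf x_k^*.$$
Here $\mathbf x_k:=(X_{k,1},\dots,X_{k,k-1})$, and $Y$ consists of the first $m$ columns of $X(k-1)^{-1}$. The matrix $Y(Y^*Y)^{-1}Y^*$ is a projection of rank $m$, independent of $\mathbf x_k$. So, given the earlier rows, $y_k$ has mean $m$ and second moment $O(m^2)$. Since $\sum a_k^2<\infty$, the series $\sum a_k(y_k-m)$ and $\sum a_k^2y_k^2$ converge almost surely. Hence $\det R_n/\pi_n^m$ has a positive limit, and $Q_\infty$ has rank at least $m$.

\medskip
(ii) We no longer condition on the diagonal. Let
$$\alpha_k:=\ev a_k=\frac1{c_k-1},\qquad\alpha_k':=\ev a_k^2=\frac1{(c_k-1)(c_k-2)}.$$
Let $t_k:=1+\tr Q_k$, let $\Gamma^{(k)}:=(r_ir_j^*)_{i,j\le k}$, and put
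$$T_k:=\ev t_k^2,\qquad D_k:=\ev\sum_j(\Gamma^{(k)}_{jj})^2,\qquad F_k:=\ev\sum_{i\ne j}|\Gamma^{(k)}_{ij}|^2.$$
The new entries of $\Gamma^{(k)}$ are
$$\Gamma^{(k)}_{kk}=t_k-t_{k-1}=a_k\big(1+\mathbf x_k\Gamma^{(k-1)}\mathbf x_k^*\big),\qquad\Gamma^{(k)}_{kj}=-X_{k,k}^{-1}(\mathbf x_k\Gamma^{(k-1)})_j\quad(j<k).$$
Given the earlier rows, $1+\mathbf x_k\Gamma^{(k-1)}\mathbf x_k^*$ has mean $t_{k-1}$. By (A1), its second moment is
$$N_k:=T_{k-1}+(m_4-1)D_{k-1}+\frac2\beta F_{k-1}.$$
So $T_0=1$, $D_0=F_0=0$, and
\begin{equation}\label{recursion}
\begin{gathered}
T_k=(1+2\alpha_k)T_{k-1}+\alpha_k'N_k,\qquad D_k=D_{k-1}+\alpha_k'N_k,\\
F_k=F_{k-1}+2\alpha_k(D_{k-1}+F_{k-1}).
\end{gathered}
\end{equation}
Since $\Gamma^{(k)}\ge0$, we have $D_k+F_k\le T_k$. Hence $T_k\le(1+2\alpha_k+O(k^{-2}))T_{k-1}$, and $T_n\lesssim n^{2/\theta}$. The martingale $t_n/\prod_{k\le n}(1+\alpha_k)$ is therefore bounded in $L^2$, and converges in $L^2$. By the proof of (i), $n^{-1/\theta}t_n\to\tr Q_\infty=\sum_k\xi_k^{-1}$. So
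$$\ev\Big(\sum_k\xi_k^{-1}\Big)^2=\lim_{n\to\infty}n^{-2/\theta}T_n,$$
and by \eqref{recursion} this depends only on $\beta,\theta,b,m_4$.

All the coefficients in \eqref{recursion} are nonnegative and nondecreasing in $m_4\ge1$. Increasing $m_4$ increases $T_2$ by some $\gep>0$, because $D_1>0$. It then increases $T_n$ by at least $\gep\prod_{k=3}^n(1+2\alpha_k)\gtrsim n^{2/\theta}$. So the limit increases strictly.
\end{proof}

\begin{thebibliography}{99}\small

\bibitem{AMW} M. Adler, P. van Moerbeke and D. Wang. Random matrix minor processes related to percolation theory. \emph{Random Matrices Theory Appl.} 2 (2013).

\bibitem{AjEK} O. Ajanki, L. Erd\H os and T. Kr\"uger. Universality for general Wigner-type matrices. \emph{Probab. Theory Related Fields} 169 (2017). arXiv:1506.05098.

\bibitem{AltEK} J. Alt, L. Erd\H os and T. Kr\"uger. Local law for random Gram matrices. \emph{Electron. J. Probab.} 22 (2017). arXiv:1606.07353.

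\bibitem{Bor} A. Borodin. Biorthogonal ensembles. \emph{Nuclear Phys. B} 536 (1999).

\bibitem{BEYY} P. Bourgade, L. Erd\H os, H.-T. Yau and J. Yin. Universality for a class of random band matrices. \emph{Adv. Theor. Math. Phys.} 21 (2017).

\bibitem{BH} P. Bourgade and J. Huang. Loop equations characterize random matrix statistics. Preprint, 2026. arXiv:2607.07617.

\bibitem{BMP} P. Bourgade, K. Mody and M. Pain. Optimal local law and central limit theorem for $\beta$-ensembles. \emph{Comm. Math. Phys.} 390 (2022).

\bibitem{Poly} \emph{Bulk universality for polynomials of Wigner matrices}. Preprint, 2026. arXiv:2612.10014.

\bibitem{Che} D. Cheliotis. Triangular random matrices and biorthogonal ensembles. \emph{Statist. Probab. Lett.} 134 (2018). We refer to the version arXiv:1404.4730.

\bibitem{CES} G. Cipolloni, L. Erd\H os and D. Schr\"oder. Eigenstate thermalization hypothesis for Wigner matrices. \emph{Comm. Math. Phys.} 388 (2021).

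\bibitem{CR} T. Claeys and S. Romano. Biorthogonal ensembles with two-particle interactions. \emph{Nonlinearity} 27 (2014). arXiv:1312.2892.

\bibitem{DU} J. Diestel and J. J. Uhl. \emph{Vector Measures}. American Mathematical Society, 1977.

\bibitem{DH} K. Dykema and U. Haagerup. DT-operators and decomposability of Voiculescu's circular operator. \emph{Amer. J. Math.} 126 (2004).

\bibitem{For} P. J. Forrester. Relations between generalised Wishart matrices, the Muttalib--Borodin model and matrix spherical functions. arXiv:2308.15001.

\bibitem{FW} P. J. Forrester and D. Wang. Muttalib--Borodin ensembles in random matrix theory: realisations and correlation functions. \emph{Electron. J. Probab.} 22 (2017). arXiv:1502.07147.

\bibitem{HKR} Y. He, A. Knowles and R. Rosenthal. Isotropic self-consistent equations for mean-field random matrices. \emph{Probab. Theory Related Fields} 171 (2018). arXiv:1611.05364.

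\bibitem{HMY} J. Huang, T. McKenzie and H.-T. Yau. Ramanujan property and edge universality of random regular graphs. arXiv:2412.20263.

\bibitem{Lat} R. Lata\l a. Some estimates of norms of random matrices. \emph{Proc. Amer. Math. Soc.} 133 (2005).

\bibitem{TV} T. Tao and V. Vu. Random matrices: the distribution of the smallest singular values. \emph{Geom. Funct. Anal.} 20 (2010). arXiv:0903.0614.

\bibitem{VT} D. Viswanath and L. N. Trefethen. Condition numbers of random triangular matrices. \emph{SIAM J. Matrix Anal. Appl.} 19 (1998).

\bibitem{Zha} L. Zhang. Local universality in biorthogonal Laguerre ensembles. \emph{J. Stat. Phys.} 161 (2015). arXiv:1502.03160.

\end{thebibliography}

\end{document}
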